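\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\Rbar}{\overline{\mathbb{R}^3}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\sg}{\sigma}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Ahlfors-Weill Extension Theorem for Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chuaqui, Duren and Osgood showed that a conformally parametrized minimal disk satisfying a Nehari-type bound extends, by an explicit reflection, to a homeomorphic or quasiconformal embedding of the sphere. We give a short proof that uses only calculus. Injectivity, the existence of boundary values, and the matching of the reflection along the boundary all follow from one convexity inequality and one formula for a gradient. The quasiconformal extension needs no hypothesis on the gradient of the conformal factor, and its dilatation is at most the classical constant $(1+t)/(1-t)$.
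\end{abstract}

\maketitle

\section{Introduction}

The Schwarzian derivative
\[
Sf=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2
\]
is a local quantity, yet a bound on it has global consequences. The basic examples are the theorems of Nehari \cite{nehari} and of Ahlfors and Weill \cite{aw}. Throughout, $\D$ is the unit disk and $\lambda(z)=1/(1-|z|^2)$ is the density of its hyperbolic metric.

\begin{theorem}\label{thm:classical}
Suppose that $f$ is analytic in $\D$, with $f'\ne0$ and $|Sf|\le 2t\lambda^2$, where $0\le t\le1$.
\begin{itemize}
\item[(a)] The function $f$ is injective.
\item[(b)] When $t<1$ it extends to a $\frac{1+t}{1-t}$-quasiconformal mapping of $\Cbar$.
\end{itemize}
\end{theorem}

The extension in (b) is explicit. In the limiting case $t=1$, Gehring and Pommerenke \cite{gp} proved that $f$ is spherically continuous on $\overline{\D}$, and Chuaqui and Osgood \cite{co} proved that the explicit extension is still a homeomorphism when $f(\D)$ is a Jordan domain. Chuaqui, Duren and Osgood \cite{cdo-lifts,cdo-aw} carried these results over to minimal surfaces. Our purpose is to give a simple, self-contained proof of the main theorem of \cite{cdo-aw}.

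Let $f=h+\bar g$ be a locally injective harmonic mapping of $\D$ for which $g'/h'$ is the square of a meromorphic function, and let $X=\widetilde f\colon\D\to\mathbb{R}^3$ be its Weierstrass-Enneper lift. All we need to know about $X$ is that it is harmonic and conformal:
\[
\Delta X=0,\qquad \langle X_x,X_y\rangle=0,\qquad |X_x|=|X_y|=e^{\sg}>0 .
\]
The Gauss curvature of the surface and the Schwarzian of $f$ are
\[
K=-e^{-2\sg}\Delta\sg,\qquad \Sch f=2(\sg_{zz}-\sg_z^2).
\]

To define the reflection, let $J(x)=x/|x|^2$ be the inversion of $\Rbar=\mathbb{R}^3\cup\{\infty\}$, and put
\[
u=(\lambda e^{-\sg})^{1/2}.
\]
Let $G\colon\D\to\mathbb{R}^3$ be the gradient of $\log u$ on the surface, that is, the tangent vector field with $d\log u=\langle G,dX\rangle$. The reflected point and the extension are
\begin{equation}\label{eq:F}
X^*=X+J(G),\qquad
\widetilde F(z)=
\begin{cases}
X(z), & z\in\overline{\D},\\
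X^*(1/\bar z), & z\in\Cbar\setminus\overline{\D}.
\end{cases}
\end{equation}
These are the mappings of \cite{cdo-aw}, where $u^2$ is called $\lambda_\Sigma$ and $X^*$ is written $R\circ\widetilde f$. Since $G$ is smooth and finite, $X^*\colon\D\to\Rbar$ is continuous and $X^*(z)\ne X(z)$ for every $z\in\D$.

\begin{theorem}\label{thm:main}
Suppose that $0\le t\le1$ and
\begin{equation}\label{eq:hyp}
|\Sch f|+e^{2\sg}|K|\le 2t\lambda^2\quad\text{in }\D .
\end{equation}
\begin{itemize}
\item[(a)] The lift $X$ is injective in $\D$ and has a spherically continuous extension to $\overline{\D}$, and $\widetilde F\colon\Cbar\to\Rbar$ is continuous. If $X(\partial\D)$ is a Jordan curve, then $\widetilde F$ is injective.
\item[(b)] If $t<1$, then $\widetilde F$ is injective and $\frac{1+t}{1-t}$-quasiconformal.
\end{itemize}
\end{theorem}

We use the terminology of \cite{cdo-lifts,cdo-aw}. Thus $X(\partial\D)$ is a Jordan curve when this closed curve is simple, meaning that $X$ is injective on $\partial\D$. The mapping $\widetilde F$ is $A$-quasiconformal when its directional derivatives satisfy
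\[
\frac{\max_{|v|=1}|D_v\widetilde F|}{\min_{|v|=1}|D_v\widetilde F|}\le A\quad\text{in }\mathbb{C}\setminus\partial\D .
\]
At a point where $\widetilde F=\infty$ the ratio is computed for $J\circ\widetilde F$.

Part (b) is stronger than the statement in \cite{cdo-aw}, which assumes in addition that $|\nabla\sg|\le C\lambda$ and gives a larger bound depending on $C$. The same authors later dispensed with that assumption and extended $X$ to all of space \cite{cdo-space}. Chuaqui \cite{chuaqui} obtained homeomorphic extensions to space under more general injectivity criteria, due to Stowe \cite{stowe}. We do not treat extensions to space here. We have not seen the constant $(1+t)/(1-t)$ obtained before for nonplanar surfaces.

The proofs in \cite{cdo-aw,cdo-space} rest on Ahlfors' Schwarzian for curves \cite{ahlfors} and its M\"obius invariance, and on a fibration of space by circles. They take the boundary values of $X$, and its injectivity on $\partial\D$ when $t<1$, from \cite{cdo-lifts}. The dilatation is estimated in \cite{cdo-aw} by means of the Schwarzian tensor. We use none of these tools and quote no result from those papers. We do keep their central idea, which for analytic functions goes back to \cite{gp,co}: one should study the convexity and the critical points of $u$ after an inversion of the range. Other debts are noted where they occur.

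Section~\ref{sec:convexity} proves the convexity inequality and the gradient formula by direct differentiation. In Section~\ref{sec:extension} an inversion centered \emph{on} the surface yields the boundary values of $X$ and $X^*$ together, and a single monotonicity argument then settles injectivity inside, on and outside the unit circle. Section~\ref{sec:qc} obtains the dilatation from one complex derivative.

\section{Two Lemmas on Convexity and Minima}\label{sec:convexity}

We assume \eqref{eq:hyp} from now on, and abbreviate
\[
a=\sg_{zz}-\sg_z^2,\qquad b=\sg_{z\bar z}.
\]
Extend the inner product bilinearly to $\mathbb{C}^3$, so that $\langle X_z,X_z\rangle=0$ and $\langle X_z,X_{\bar z}\rangle=\frac12e^{2\sg}$. Since $X_{z\bar z}=0$, differentiation gives $\langle X_{zz},X_z\rangle=0$ and $\langle X_{zz},X_{\bar z}\rangle=\sg_ze^{2\sg}$. Applying $\partial_{\bar z}$ to the last equation gives $|X_{zz}|^2=(b+2|\sg_z|^2)e^{2\sg}$. Hence
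\begin{equation}\label{eq:gauss}
X_{zz}=2\sg_zX_z+N,\qquad |N|^2=be^{2\sg},
\end{equation}
where the real and imaginary parts of $N$ are normal to the surface. In particular $b\ge0$, and \eqref{eq:hyp} reads
\begin{equation}\label{eq:ab}
|a|+2b\le t\lambda^2 .
\end{equation}
If $M$ is a M\"obius automorphism of $\D$, then passing from $X$ to $X\circ M$ replaces $u$, $a$, $b$ by $u\circ M$, $(a\circ M)(M')^2$, $(b\circ M)|M'|^2$. So \eqref{eq:ab} is preserved.

The proof of part (a) is a study of the functions
\[
U_q=u\,|X-q|\quad(q\in\mathbb{R}^3),\qquad U_\infty=u .
\]
Geodesics will always be hyperbolic geodesics of $\D$, parametrized by hyperbolic arclength $s$, and along a geodesic a prime denotes $d/ds$. The curve $X$ then has speed $e^\sg/\lambda=u^{-2}$. Put $I_q(x)=J(x-q)$, and let $I_\infty$ be the identity. Since $J$ is conformal with scale factor $|x|^{-2}$,
\begin{equation}\label{eq:speed}
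|(I_q\circ X)'|=U_q^{-2}\quad\text{wherever }X\ne q .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $q\in\Rbar$. Along every geodesic, $U_q$ is convex, its zeros are isolated, and $U_q''\ge(1-t)U_q$ away from the zeros. At a zero its one-sided derivatives are $\pm1/u$.
\end{lemma}

\begin{proof}
Write $X'=u^{-2}T$, where $|T|=1$. We first show that
\begin{equation}\label{eq:u}
\frac{u''}{u}-\frac14|T'|^2\ge1-t .
\end{equation}
By M\"obius invariance it is enough to do so at $s=0$ on the geodesic $z=\tanh s$. On this geodesic $u=e^{-\sg/2}\cosh s$ and $T=e^{-\sg}X_x$. Also, by \eqref{eq:gauss},
\[
X_{xx}=2\Re X_{zz}=\sg_xX_x-\sg_yX_y+2\Re N .
\]
So at $s=0$ we have
\[
\frac{u''}{u}=1-\frac12\sg_{xx}+\frac14\sg_x^2,\qquad
|T'|^2=e^{-2\sg}\,|2\Re N-\sg_yX_y|^2\le4b+\sg_y^2 .
\]
As $\frac12\sg_{xx}-\frac14\sg_x^2+\frac14\sg_y^2=\Re a+b$, the left side of \eqref{eq:u} is at least $1-\Re a-2b\ge1-t$. This proves \eqref{eq:u}, and with it the case $q=\infty$.

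For finite $q$, put $Y=u(X-q)$ and $U=U_q=|Y|$. Then
\[
Y'=\frac{u'}{u}\,Y+\frac{T}{u},\qquad Y''=\frac{u''}{u}\,Y+\frac{T'}{u}.
\]
Where $Y\ne0$, let $\theta\in[0,\pi]$ be the angle between $Y$ and $T$. The component of $Y'$ orthogonal to $Y$ has length $(\sin\theta)/u$. Moreover $\langle Y,T'\rangle\ge-U|T'|\sin\theta$, because $T'\perp T$. Therefore
\begin{align*}
UU''&=\langle Y,Y''\rangle+|Y'|^2-(U')^2\\
&\ge\frac{u''}{u}\,U^2-U|T'|\,\frac{\sin\theta}{u}+\left(\frac{\sin\theta}{u}\right)^2
\ge\left(\frac{u''}{u}-\frac14|T'|^2\right)U^2\ge(1-t)U^2 .
\end{align*}
Where $Y=0$ we have $|Y'|=1/u$. Such a point is therefore isolated, and $U'$ jumps there from $-1/u$ to $1/u$. It follows that $U$ is convex on the whole geodesic.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $q\in\Rbar$. Wherever $X\ne q$,
\begin{equation}\label{eq:gradient}
d\log U_q=\bigl\langle J(X^*-X)-J(q-X),\,dX\bigr\rangle .
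\end{equation}
If $X(z)=q$ or $X^*(z)=q$ at a point $z\in\D$, then $U_q$ attains its minimum over $\D$ at $z$.
\end{lemma}

\begin{proof}
We have $d\log u=\langle G,dX\rangle$ with $G=J(X^*-X)$. For finite $q$, add $d\log|X-q|=-\langle J(q-X),dX\rangle$ to obtain \eqref{eq:gradient}. For $q=\infty$ the term $J(q-X)$ is zero.

If $X(z)=q$, then $U_q(z)=0$. If $X^*(z)=q$, then $X(z)\ne q$, and $z$ is a critical point of $U_q$ by \eqref{eq:gradient}. It is a minimum because $U_q$ is convex along every geodesic through $z$.
\end{proof}

\subsection*{Remark}
Inequality \eqref{eq:u} is a form of the estimate for Ahlfors' Schwarzian in \cite[Lemma 1]{cdo-lifts}. The convexity of $U_q$ is \cite[Lemma 1]{cdo-aw}, where it is derived from the M\"obius invariance of that operator and a formula of Chuaqui and Gevirtz \cite{cg}. Completing the square has replaced both. That $z$ is critical for $U_q$ when $q=X^*(z)$ is also known from \cite{cdo-aw}. The advantage of \eqref{eq:gradient} is that it also bounds the gradient at the other points.

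\section{Boundary Values, Injectivity, and Proof of Theorem \ref{thm:main}, Part (a)}\label{sec:extension}

Translating or dilating $X$ leaves \eqref{eq:hyp} unchanged and acts on $X^*$ in the same way. We may therefore assume that $X(0)=0$ and $u(0)=1$. Along each radius of $\D$, with $s$ measured from the origin, Lemma~\ref{lem:convex} then gives
\begin{equation}\label{eq:growth}
U_0'\ge1,\qquad U_0\ge s\qquad(s>0).
\end{equation}
(The second inequality is a case of the two-point distortion theorems of \cite{cp,cdo-two}.) In particular $X(z)\ne0$ for $z\neq0$, and $U_0(z)\to\infty$ as $|z|\to1$.

\begin{lemma}\label{lem:boundary}
The mappings $X$ and $X^*$ have spherically continuous extensions to $\overline{\D}$, and these agree on $\partial\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:speed} and \eqref{eq:growth}, $|(J\circ X)'|\le s^{-2}$ along every radius. Hence $J(X(r\zeta))$ converges as $r\to1$, uniformly for $|\zeta|=1$. This gives $J\circ X$ continuous, finite boundary values.

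Next take $q=0$ in \eqref{eq:gradient}, and use $|X'|=u^{-2}$ together with the identity $|J(x)-J(y)|=|x-y|/(|x||y|)$. For $s>0$ we get
\[
s\le U_0U_0'\le|X|^2\,\bigl|J(X^*-X)-J(-X)\bigr|
=\frac{|X|\,|X^*|}{|X^*-X|}=\frac{1}{|J(X^*)-J(X)|}.
\]
Here $|X^*|/|X^*-X|$ is read as $1$ if $X^*=\infty$, and the inequality itself excludes $X^*=0$. Thus $|J(X^*)-J(X)|\le1/s$, so $J\circ X^*$ has the same boundary values as $J\circ X$. The lemma follows because $J$ is a homeomorphism of $\Rbar$.
\end{proof}

Consequently $\widetilde F$ is well defined and continuous on $\Cbar$. For $z\in\Cbar$, write $\hat z=z$ if $|z|\le1$ and $\hat z=1/\bar z$ otherwise.

\begin{lemma}\label{lem:monotone}
If $\widetilde F(z)=q$, then $U_q$ is nonincreasing along every geodesic segment or ray that ends at $\hat z$.
\end{lemma}

\begin{proof}
If $\hat z\in\D$, this holds because $U_q$ is convex and, by Lemma~\ref{lem:gradient}, has a minimum at $\hat z$.

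Let $z\in\partial\D$, and suppose that the assertion fails on a ray ending at $z$. By convexity, $U_q\ge cs$ on the ray for some $c>0$ and all large $s$. By \eqref{eq:speed}, a tail of the curve $I_q\circ X$ then has finite length. This is impossible, since the curve tends to $I_q(q)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (a)]
Only the statements about injectivity remain. Suppose that $\widetilde F(z_1)=\widetilde F(z_2)=q$ with $z_1\ne z_2$. Then $\hat z_1\ne\hat z_2$, because $X^*\ne X$ at each point of $\D$. Let $\gamma$ be the complete geodesic whose closure contains $\hat z_1$ and $\hat z_2$. Between these points $U_q$ is nonincreasing in both directions, by Lemma~\ref{lem:monotone}, so it is constant there. Since $U_q^2$ is real-analytic, $U_q$ is constant on all of $\gamma$. The constant is positive, because zeros of $U_q$ on $\gamma$ are isolated. We draw three conclusions.
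\begin{itemize}
\item[$(i)$] Neither $z_1$ nor $z_2$ lies in $\D$, since $X\ne q$ on $\gamma$.
\item[$(ii)$] $X$ takes the value $q$ at both endpoints of $\gamma$. Indeed, $U_q/U_0\to0$ at both ends by \eqref{eq:growth}. This quotient is $|X-q|/|X|$ if $q$ is finite and $1/|X|$ if $q=\infty$, and in either case $X\to q$.
\item[$(iii)$] $t=1$, since $0=U_q''\ge(1-t)U_q$ on $\gamma$.
\end{itemize}
By $(i)$, $X$ is injective in $\D$. By $(ii)$, $\widetilde F$ is injective whenever $X$ is injective on $\partial\D$.
\end{proof}

Conclusion $(iii)$ shows that $\widetilde F$ is always injective when $t<1$, which is the first assertion of part~(b).

\section{The Dilatation and Proof of Theorem \ref{thm:main}, Part (b)}\label{sec:qc}

Put
\[
p=2(\log u)_z=\bar z\lambda-\sg_z .
\]
Then $G=2e^{-2\sg}\Re(\bar pX_z)$, as one checks by pairing with $X_z$. Since $|2\Re(cX_z)|=|c|e^\sg$ for every $c\in\mathbb{C}$, we have $|G|=|p|e^{-\sg}$ and
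\begin{equation}\label{eq:star}
X^*=X+\frac{X_z}{p}+\frac{X_{\bar z}}{\bar p}\quad\text{where }p\ne0 .
\end{equation}
From $\lambda_z=\bar z\lambda^2$ we also find
\begin{equation}\label{eq:p}
p_z=(p+\sg_z)^2-\sg_{zz}=p^2+2\sg_zp-a,\qquad (\bar p)_z=\lambda^2-b .
\end{equation}

The next lemma takes the place of the hypothesis $|\nabla\sg|\le C\lambda$ in \cite{cdo-aw}. For analytic functions it is Pommerenke's bound for the order of a linearly invariant family in terms of the Schwarzian \cite{pommerenke}, and the proof adapts his extremal argument.

\begin{lemma}\label{lem:order}
$|p|^2\le(1+t)\lambda^2$ in $\D$.
\end{lemma}

\begin{proof}
For $0<r<1$ the mapping $X(rz)$ also satisfies \eqref{eq:ab}, because $r\lambda(rz)\le\lambda(z)$. It suffices to prove the lemma for these mappings and let $r\to1$, so we may assume that $\sg$ is smooth on $\overline{\D}$. Then $|p|/\lambda=|\bar z-(1-|z|^2)\sg_z|$ is continuous on $\overline{\D}$ and equals $1$ on $\partial\D$. If its maximum exceeds $1$, it is attained at an interior point, where \eqref{eq:p} gives
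\[
0=\partial_z\log\frac{|p|^2}{\lambda^2}
=\frac{p_z}{p}+\frac{(\bar p)_z}{\bar p}-2(p+\sg_z)
=-p-\frac ap+\frac{\lambda^2-b}{\bar p}.
\]
At that point $|p|^2=\lambda^2-b-a\bar p/p\le\lambda^2+|a|\le(1+t)\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (b)]
Let $t<1$. Since $X$ is conformal and $z\mapsto1/\bar z$ is anticonformal, it remains to bound the dilatation of $X^*$ in $\D$. Where $p\ne0$, differentiate \eqref{eq:star} and use \eqref{eq:gauss}, \eqref{eq:p} and $X_{z\bar z}=0$:
\[
X^*_z=\frac{a}{p^2}\,X_z-\frac{\lambda^2-b}{\bar p^{\,2}}\,X_{\bar z}+\frac Np .
\]
For a complex number $v$ with $|v|=1$ it follows that
\[
D_vX^*=2\Re(vX^*_z)=2\Re\left(\frac{av-(\lambda^2-b)\bar v}{p^2}\,X_z\right)+2\Re\frac{vN}{p}.
\]
The first term is tangent to the surface and the second is normal. Hence, by \eqref{eq:gauss} and Lemma~\ref{lem:order},
\begin{equation}\label{eq:norm}
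|p|^4e^{-2\sg}|D_vX^*|^2=|av-(\lambda^2-b)\bar v|^2+E,\qquad 0\le E\le4b|p|^2\le4b(1+t)\lambda^2 .
\end{equation}
By \eqref{eq:ab},
\[
(1-t)\lambda^2+b\le|av-(\lambda^2-b)\bar v|\le(1+t)\lambda^2-b .
\]
Since $((1+t)\lambda^2-b)^2+4b(1+t)\lambda^2=((1+t)\lambda^2+b)^2$, we conclude that
\begin{equation}\label{eq:bounds}
(1-t)\lambda^2+b\le|p|^2e^{-\sg}|D_vX^*|\le(1+t)\lambda^2+b .
\end{equation}
As $b\ge0$, the ratio of the two bounds is at most $(1+t)/(1-t)$.

Finally, $p=0$ means that $X^*=\infty$, and by injectivity this happens at no more than one point. Near such a point
\[
J\circ X^*=\frac{|G|^2X+G}{1+2\langle X,G\rangle+|G|^2|X|^2}
\]
is smooth. We have $|D_v(J\circ X^*)|=|D_vX^*|/|X^*|^2$ nearby, and $|p|e^{-\sg}|X^*|\to1$. So in the limit the two bounds in \eqref{eq:bounds} hold for $e^{\sg}|D_v(J\circ X^*)|$, and the dilatation is at most $(1+t)/(1-t)$ at this point too.
\end{proof}

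\subsection*{Remarks}
When $f$ is analytic, $b$ and $N$ vanish and \eqref{eq:star} is the Ahlfors-Weill reflection $f+f'/p$. By \eqref{eq:norm} its dilatation is exactly $(2\lambda^2+|Sf|)/(2\lambda^2-|Sf|)$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:classical}, and the constant in part (b) cannot be lowered for the extension \eqref{eq:F}.

The dimension of the target played no role. The theorem and its proof hold as written for conformal harmonic immersions of $\D$ into $\mathbb{R}^n$.

\end{document}
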